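# Conservation, Stability, and Functional Superconvergence of High-Order Staggered-Grid Discretizations of Incompressible Flow in Lipschitz Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct wall closures for the fully conservative staggered-grid schemes of order $2q\ge4$ for the incompressible Navier–Stokes equations. The domain is any bounded Lipschitz domain in two or three dimensions, cut arbitrarily by a uniform Cartesian grid. The closure has a diagonal norm, occupies a bounded number of grid layers, and causes no small-cell restriction. The resulting scheme conserves mass, momentum, and kinetic energy, and it satisfies a uniform inf-sup condition. For smooth solutions, the velocity gradient and the pressure converge at order $q+1/2$. The velocity converges at order $q+3/2$ if the Stokes problem is $H^2$-regular, and linear functionals converge at order $2q$ if the adjoint solution is sufficiently regular. Energy conservation at walls therefore does not limit staggered schemes to second order, or to any finite order.

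## 1 Introduction

Staggered-grid discretizations of incompressible flow have no spurious pressure modes, and they conserve mass, momentum, and kinetic energy without artificial dissipation. The second-order scheme of Harlow and Welch [1] was extended to fourth order by Morinishi et al. [2] and by Verstappen and Veldman [3], and to arbitrary order in [4, 5]. At a wall, however, it has proved difficult to modify these schemes without losing conservation or accuracy. Sanderse, Verstappen, and Koren [6] derived an energy-conserving wall treatment for the fourth-order scheme. They found that energy conservation conflicts with the order conditions and limits the global accuracy to second order, and they proposed nonuniform grids as a remedy. For curved walls, the energy-conserving cut-cell schemes [7, 8, 9] are built on the second-order stencil.

Summation-by-parts (SBP) operators with simultaneous approximation terms (SATs) [10] give energy estimates at high order. They are available on staggered tensor-product grids for wave problems [11] and have been applied to incompressible flow on collocated grids [12]. Hicken, Yan, and Kaur [13] and Dailey [14] construct SBP operators for complex geometries, but do not treat the divergence constraint. The inf-sup and convergence theory of staggered differences [15, 16] concerns the second-order scheme. High-order Galerkin methods have such a theory, on fitted meshes [17] and on cut meshes [18, 19], but their mass matrices are not diagonal and they do not reduce to the difference scheme in the interior. To our knowledge, no fully conservative staggered difference scheme has been proved to exceed second order with walls on a uniform grid, even in a rectangle.

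Our first aim is to close the scheme of order $2q$ at an arbitrary Lipschitz boundary while keeping its three conservation laws and its inf-sup stability (Theorems 4.1 and 4.2). The closure changes both the quadrature weights and the stencils in a layer of bounded width, so it lies outside the boundary treatment analyzed in [6]. Our second aim is to prove the following orders of convergence for the nonlinear, time-dependent problem.

| Quantity | Order | $q=2$ | $q=3$ | Result |
|---|---|---|---|---|
| Velocity in $L^2$, including the Euler equations | $q-1/2$ | $3/2$ | $5/2$ | Theorem 4.7(a) |
| Velocity in $H^1$ and pressure in $L^2$ | $q+1/2$ | $5/2$ | $7/2$ | Theorem 4.7(b) |
| Velocity in $L^2$, $H^2$-regular domains | $q+3/2$ | $7/2$ | $9/2$ | Corollary 4.9 |
| Functionals with a regular adjoint | $2q$ | $4$ | $6$ | Theorem 4.8 |

Several ingredients are adapted from earlier work. The reconstruction combines a partition of unity [20] with least-squares quadrature [21]. The viscous term has the form used in the local discontinuous Galerkin method [22]. The pressure is extrapolated near the wall as in [18, 19], and the inf-sup proof uses Verfürth's argument [23]. The step from adjoint consistency to superconvergence follows the SBP-SAT analyses of Hicken and Zingg [24] and Worku and Zingg [25].

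Section 2 fixes the notation and recalls the interior scheme. Section 3 constructs the closure, Section 4 contains the analysis, and Section 5 discusses the scope of the results.

## 2 Preliminaries

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz domain, and let $q\ge2$ be an integer. We write $A\lesssim B$ if $A\le CB$ for all sufficiently small grid spacings $h$, with $C$ independent of $h$ and of the position of the grid. The inner product of $L^2(\Omega)$ is $(\cdot,\cdot)$. The norms of $H^m(\Omega)$ and $L^2(\partial\Omega)$ are $\|\cdot\|_m$ and $\|\cdot\|_\partial$. Polynomials of degree at most $m$ form the space $\mathcal P_m$. Smooth functions on $\overline\Omega$ are restrictions of smooth functions on $\mathbb R^d$, and their nodal values are denoted by the same letter.

Let $\varrho(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$ and $S_\ell=\{x\in\Omega:\varrho(x)<\ell\}$. We call $\varrho(x)/h$ the *depth* of $x$. For small $\ell$, the following standard properties follow from the local Lipschitz graphs.

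- **(L1)** For $y\in\overline\Omega$, the ball $B(y,\ell)$ contains a ball of radius $c_0\ell$ lying in $\Omega$. If $y\in\partial\Omega$, it also contains such a ball lying outside $\Omega$.
- **(L2)** Two points with $\varrho\ge\ell$ at distance at most $\lambda\ell$ are joined by a curve of length at most $C_\lambda\ell$ on which $\varrho\ge c_\lambda\ell$.
- **(L3)** In a ball of radius $\ell$, the area of $\partial\Omega$ is at most $C\ell^{d-1}$. For $\ell'\le\ell$, the volume of the $\ell'$-neighborhood of $\partial\Omega$ in that ball is at most $C\ell'\ell^{d-1}$.
- **(L4)** There is $C_1\ge1$ such that, for $v\in H^1(\Omega)$,
$$\|v\|_\partial^2\lesssim \ell^{-1}\|v\|_0^2+\ell\|\nabla v\|_0^2,\qquad \|v\|_{L^2(S_\ell)}^2\lesssim \ell\|v\|_\partial^2+\ell^2\|\nabla v\|^2_{L^2(S_{C_1\ell})}.$$

We also use Stein's extension operator, which is bounded from $H^m(\Omega)$ to $H^m(\mathbb R^d)$ [26]. In addition, every $f\in L^2(\Omega)$ with zero mean equals $\operatorname{div}z$ for some $z\in H_0^1(\Omega)^d$ with $\|z\|_1\lesssim\|f\|_0$ [27].

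The pressure lives on $\Lambda_0=x_0+h\mathbb Z^d$, and the $i$th velocity component lives on $\Lambda_i=\Lambda_0+\frac h2\mathbf e_i$. Its $j$th derivative lives on $\Lambda_i+\frac h2\mathbf e_j$, which is $\Lambda_0$ if $i=j$. Grid functions on $\Omega$ are defined at all points of $\Lambda\cap\Omega$, where $\Lambda$ is one of these lattices. We set $\langle u,v\rangle=h^d\sum_xu(x)v(x)$ and $\|v\|^2=\langle v,v\rangle$.

Let $\delta_j$ be the forward difference quotient, and let $\bar v$ be the extension of $v$ by zero. Define
$$\|v\|_{s,h}=\sum_{|\alpha|\le s}\|\delta^\alpha v\|,\qquad \|v\|_V^2=\sum_j\|\delta_j\bar v\|^2 .$$
In the first norm, only differences whose stencils lie in $\Omega$ are included. Norms of vector fields are summed over the components. For fixed $\lambda$,
$$\|v\|\lesssim\|v\|_V\lesssim h^{-1}\|v\|,\qquad \|v\|_\infty\lesssim h^{-d/2}\|v\|,\qquad \|1_{S_{\lambda h}}v\|\lesssim h\|v\|_V. \tag{2.1}$$
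The last bound holds because, by (L1), each point of the strip is a bounded number of lattice steps from a point outside $\Omega$.

A matrix is called *local* if its entries are $O(1)$ and it couples only points at distance $O(h)$. Summing differences along lattice paths and using (2.1) gives
$$\|\mathsf Lv\|\lesssim h\|v\|_V\quad\text{if }\mathsf L\text{ is local and its rows beyond some fixed depth sum to zero.} \tag{2.2}$$

**Definition 2.1 (Interior scheme [2, 4]).** Let the numbers $\gamma_n$, $n=1,3,\dots,2q-1$, satisfy $\sum_n\gamma_n=1$ and $\sum_n\gamma_nn^{2l}=0$ for $0<l<q$. Writing $x_\pm=x\pm\frac{nh}2\mathbf e_j$, set
$$D_jf(x)=\sum_n\gamma_n\frac{f(x_+)-f(x_-)}{nh},\qquad I_jf(x)=\sum_n\gamma_n\frac{f(x_+)+f(x_-)}{2}.$$
For a velocity $w$ and a function $u$ on $\Lambda_i$, set
$$N(w)u\,(x)=\sum_{j,n}\gamma_n\frac{(I_iw_j)(x_+)\,u(x+nh\mathbf e_j)-(I_iw_j)(x_-)\,u(x-nh\mathbf e_j)}{2nh}.$$
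The scheme of order $2q$ is
$$u_i'+N(u)u_i+D_ip=\nu\sum_jD_jD_ju_i+f_i,\qquad \sum_jD_ju_j=0. \tag{2.3}$$

The convective term is in skew-symmetric form. It equals the divergence form when the continuity equation holds [2].

**Proposition 2.2.**

(a) $D_j$ is exact on $\mathcal P_{2q}$, and $I_j$ is exact on $\mathcal P_{2q-1}$.

(b) $N(w)$ is skew-symmetric and $N(w)1=\frac12I_i\sum_jD_jw_j$. If $w$ and $u$ are polynomials with $\deg w+\deg u\le2q$, then $N(w)u=w\cdot\nabla u+\frac12u\operatorname{div}w$.

(c) $D_j$ is the two-point staggered difference followed by a symmetric convolution $A_j$ of range $(q-1)h$, whose spectrum lies in $[1,\pi/2]$.

*Proof.* Part (a) and the first two claims in (b) follow from the definitions. For polynomial $w$ and $u$, the quotient in $N$ is an even polynomial in $nh$ of degree at most $2q-2$. Summing against $\gamma_n$ gives its value at zero, which is $I_iw_j\,\partial_ju+\frac12u\,\partial_jI_iw_j$. If $\deg w<2q$, then $I_iw_j=w_j$. Otherwise $u$ and $I_iw_j-w_j$ are constant. This proves (b).

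The function $\sum_n\gamma_n\sin(n\xi)/n$ is an odd polynomial of degree $2q-1$ in $\sin\xi$, and it equals $\xi+O(\xi^{2q+1})$. It is therefore a partial sum of the arcsine series, whose coefficients are positive. Division by $\sin\xi$ gives the symbol of $A_j$ and proves (c). ∎

A *remainder term* in $m$ grid functions is a constant multiple of
$$h^{2q}\,h^d\sum_x\prod_{\mu=1}^m(\delta^{\alpha_\mu}f_\mu)(x+hy_\mu),\qquad \sum_\mu|\alpha_\mu|=2q+1 .$$
Here the shifts $y_\mu$ are fixed, and $x$ runs over the lattice of $f_m$. The next lemma distributes the differences evenly over the arguments.

**Lemma 2.3.** Let $E$ be a translation-invariant $m$-linear form of finite range whose coefficients are $h^{d-1}$ times fixed numbers. Suppose that $E$ vanishes whenever $f_m$ has finite support and the other arguments are polynomials whose degrees add up to at most $2q$.

(a) If $m=2$, then $E$ is a finite sum of remainder terms with $|\alpha_1|=q+1$ and $|\alpha_2|=q$.

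(b) If $m=3$ and $E$ also vanishes when $f_2$ or $f_3$ is constant, then $E$ is a finite sum of remainder terms with all $|\alpha_\mu|\le q+1$ and $\alpha_2,\alpha_3\ne0$.

*Proof.* Identify each lattice with $h\mathbb Z^d$. The symbol of $E$ is a trigonometric polynomial on the hyperplane $\xi_1+\dots+\xi_m=0$. By hypothesis, it vanishes to order $2q+1$ at the origin.

Eliminate $\xi_1$, multiply by a monomial to remove negative powers, and expand in the components of $e^{\mathrm i\xi_\mu}-1$, $\mu\ge2$. Each term has degree at least $2q+1$. In case (b), each term also contains a factor with $\mu=2$ and a factor with $\mu=3$. Writing surplus factors as combinations of shifts gives remainder terms with $\alpha_1=0$, and with $\alpha_2,\alpha_3\neq0$ in case (b).

Summation by parts proves (a). In case (b), at most one argument carries more than $q+1$ differences. Move the excess to the other two by summation by parts and the discrete product rule. Those two then carry $q$ differences in total. ∎

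## 3 Model Problem and SBP-SAT Discretization

For $0\le\nu\le1$, we consider
$$u_t+u\cdot\nabla u+\nabla p=\nu\Delta u+f,\qquad \operatorname{div}u=0\quad\text{in }\Omega\times(0,T). \tag{3.1}$$
The wall condition is $u=0$ if $\nu>0$ and $u\cdot\mathbf n=0$ if $\nu=0$. The pressure has zero mean.

Each term will first be discretized by a Galerkin form on $\Omega$. Away from the wall, we then add the difference between the interior scheme and that Galerkin form, written as in Lemma 2.3.

### 3.1 Norm and Reconstruction

**Lemma 3.1.** There are a constant $\kappa_0\ge1$ and a compactly supported $\phi\in C^1(\mathbb R^d)$ with the following property. For each lattice $\Lambda$, there are weights $H_x$ and functions $\phi_x\in C^1(\mathbb R^d)$, $x\in\Lambda\cap\Omega$, such that:

(a) $\frac12h^d\le H_x\le\frac32h^d$, $\operatorname{supp}\phi_x\subset B(x,\kappa_0h)$, and $|\phi_x|+h|\nabla\phi_x|\lesssim1$;

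(b) $H_x=h^d$ and $\phi_x=\phi((\cdot-x)/h)$ if $x$ has depth at least $\kappa_0$;

(c) for all $P\in\mathcal P_{2q}$, we have $\sum_xP(x)\phi_x=P$ on $\overline\Omega$ and $(P,\phi_x)=H_xP(x)$.

*Proof.* Let $\psi$ be the tensor-product cardinal B-spline of degree $8q$ in each variable. Let $\ell=Mh$ for an integer $M$ to be chosen, and put $\psi_a=\psi((\cdot-a)/\ell)$. By Poisson summation,
$$h^d\sum_\Lambda\psi_aP=\int\psi_aP\qquad(P\in\mathcal P_{8q}).$$

Fix a coset $\Gamma\subset\Lambda$ of $\ell\mathbb Z^d$. Then $\sum_{a\in\Gamma}\psi_a=1$. Call $b\in\Gamma$ *interior* if $\operatorname{supp}\psi_b\subset\Omega$. By (L1), to each $a\in\Gamma$ whose spline meets $\overline\Omega$ we can assign an interior point $b(a)$ within distance $C\ell$. Take $b(a)=a$ for interior $a$, and let $\Psi_b=\sum_{b(a)=b}\psi_a$.

Define $Q_b\in\mathcal P_{4q}$ by
$$\int\psi_bQ_bP=\int_\Omega\Psi_bP-h^d\sum_{\Lambda\cap\Omega}\Psi_bP\qquad(P\in\mathcal P_{4q}).$$
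The right side is the error of a Riemann sum. By (L3), it is bounded by $CM^{-1}\ell^d\max_{B(b,C\ell)}|P|$, with $C$ independent of $M$. Scaling gives $|Q_b|\le C/M$ on $\operatorname{supp}\psi_b$. Fix $M$ so that this bound is at most $1/2$. Note that $Q_b=0$ when $\Psi_b=\psi_b$.

The weights $H_x^b=h^d(\Psi_b+\psi_bQ_b)(x)$ are nonnegative and satisfy
$$\sum_{x\in\Lambda\cap\Omega}H_x^bP(x)=\int_\Omega\Psi_bP\qquad(P\in\mathcal P_{4q}).$$
Since $\Psi_b\ge\psi_b$, they define an inner product on $\mathcal P_{2q}$ that is uniformly nondegenerate after scaling. Let $\Pi_b$ be the corresponding least-squares projection of grid functions onto $\mathcal P_{2q}$. Put
$$R^\Gamma v=\sum_b\Psi_b\Pi_bv,\qquad H_x^\Gamma=\sum_bH_x^b=h^d\Big(1+\sum_b\psi_bQ_b(x)\Big).$$
For $P\in\mathcal P_{2q}$, we have $R^\Gamma P=P$ on $\overline\Omega$ and
$$(P,R^\Gamma v)=\sum_{b,x}H_x^bP(x)(\Pi_bv)(x)=\sum_xH_x^\Gamma P(x)v(x).$$
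Thus (a) and (c) hold for the basis functions of $R^\Gamma$. They are preserved by averaging over the $M^d$ cosets $\Gamma$. Beyond a fixed depth, only splines with $\Psi_b=\psi_b$ contribute, so the average is translation invariant there. This proves (b). ∎

Define
$$(u,v)_H=\sum_xH_xu(x)v(x),\qquad Rv=\sum_xv(x)\phi_x,\qquad (Jz)(x)=H_x^{-1}(z,\phi_x).$$
Then $(Jz,v)_H=(z,Rv)$, and both $R$ and $J$ reproduce $\mathcal P_{2q}$. The operator on the whole lattice formed from the translates of $\phi$ is denoted by $R^0$. It satisfies Lemma 3.1(c) on $\mathbb R^d$.

The operators $R$ and $J$ are uniformly bounded between $\ell^2$ and $L^2$, and $\|\nabla Rv\|_0\lesssim h^{-1}\|v\|$. The argument for (2.2), together with (L3), gives
$$\|Rv\|_1+h^{-1/2}\|Rv\|_\partial+h^{-1}\|v-JRv\|\lesssim\|v\|_V. \tag{3.2}$$
Stein extension, the Bramble–Hilbert lemma on balls of radius $O(h)$, and (L4) give, for $1\le m\le2q$,
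$$\|RJz-z\|_0+h\|RJz-z\|_1+h^{1/2}\|RJz-z\|_\partial\lesssim h^m\|z\|_m, \tag{3.3}$$
$$\|\delta^\alpha Jz\|\lesssim h^{-(|\alpha|-m)_+}\|z\|_m,\qquad\text{and}\qquad \|Jz\|_V\lesssim\|z\|_1\ \text{ if }z\in H_0^1(\Omega). \tag{3.4}$$
For smooth $z$, Taylor's theorem gives
$$Jz-z=O(h^{2q}),\qquad |Rz-z|+h|\nabla(Rz-z)|=O(h^{2q+1})\ \text{ on }\overline\Omega. \tag{3.5}$$

### 3.2 Linear Terms

For $u$ on $\Lambda$ and $\sigma$ on $\Lambda+\frac h2\mathbf e_j$, let
$$E_j(u,\sigma)=\langle D_ju,\sigma\rangle+\int_{\mathbb R^d}R^0u\,\partial_jR^0\sigma .$$
This form vanishes for $u\in\mathcal P_{2q}$. Fix a representation of it as in Lemma 2.3(a).

For a sum $E$ of remainder terms, $E^Z$ denotes the same sum with $x$ restricted to $Z=\{x:\varrho(x)\ge\kappa_Zh\}$. We choose $\kappa_Z$ so that all stencils used here and in Section 3.3 lie in $\Omega$. These stencils depend only on $q$ and $\phi$.

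The closed derivative $D_j^h$ is defined by
$$(D_j^hu,\sigma)_H=d_j(u,\sigma):=-(Ru,\partial_jR\sigma)+E_j^Z(u,\sigma). \tag{3.6}$$
Integration by parts in the first term produces $-\int_{\partial\Omega}Ru\,R\sigma\,\mathbf n_j$, the SAT that imposes the wall condition. There is $\kappa_1>\kappa_0+q$ such that
$$d_j(u,\sigma)=\langle D_j\bar u,\bar\sigma\rangle\quad\text{if }u\text{ or }\sigma\text{ is supported at depth at least }\kappa_1. \tag{3.7}$$

The divergence form and the gradient operator are
$$b_h(v,r)=\sum_jd_j(v_j,r),\qquad (G_hr,v)_H=-b_h(v,r).$$

The pressure unknowns are the values at depth at least $K$. The constant $K\ge2\kappa_1$ is fixed in the proof of Theorem 4.2. For each shallower point $x\in\Lambda_0\cap\Omega$, use (L1) to choose a block of $(2q+1)^d$ adjacent points of depth at least $K$, within distance $CKh$ of $x$. Define the value at $x$ by tensor-product Lagrange extrapolation from this block. We call the resulting operator $\mathcal E$ and its range $Q_h$.

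The operator $\mathcal E$ reproduces $\mathcal P_{2q}$. Its absolute row sums are at most $CK^{2qd}$, with $C$ independent of $K$. A velocity $v$ is called *solenoidal* if $b_h(v,r)=0$ for all $r\in Q_h$.

Put $S=S_{\kappa_1h}$, $S'=S_{C_1(\kappa_0+\kappa_1)h}$, and $W_jv=\partial_jRv-RD_j^hv$. The viscous form is the symmetric bilinear form with
$$a_h(v,v)=\sum_{i,j}\|D_j^hv_i\|_H^2+s_h(v,v),$$
$$s_h(v,v)=\sum_i\Big(h^{-1}\|Rv_i\|_\partial^2+h^{-2}\|1_S(v_i-JRv_i)\|^2+\sum_j\|W_jv_i\|_{L^2(S')}^2\Big).$$

### 3.3 Convective Term

Skew-symmetry gives conservation of energy. Conservation of momentum requires, in addition, that the convective operator annihilate constants when the advecting field is solenoidal. We build both properties into the form.

For $v$ on $\Lambda_i\cap\Omega$, let $\mathcal Iv=\mathcal EI_iv\in Q_h$ and $Yv=Rv-R\mathcal Iv$. The operator $\mathcal I$ reproduces $\mathcal P_{2q-1}$. Let $E_j^Z(w_j,r;u)$ denote $E_j^Z(w_j,r)$ with the summand at $x$ multiplied by $u(x+\frac h2\mathbf e_i)$. For $u$ and $v$ on $\Lambda_i\cap\Omega$, define
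$$k_i(w;u,v)=\tfrac12\big(Rw,\;Rv\,\nabla Ru+\nabla(Rv\,R\mathcal Iu)\big)+\tfrac12\sum_jE_j^Z(w_j,\mathcal Iv;u).$$
Setting $u=1$ gives
$$k_i(w;1,v)-k_i(w;v,1)=\tfrac12b_h(w,\mathcal Iv). \tag{3.8}$$
The integral part of $k_i(w;u,v)-k_i(w;v,u)$ equals $c(Rw;Ru,Rv)+\chi(w;u,v)$, where
$$c(w;u,v)=\tfrac12(w,\,v\nabla u-u\nabla v),\qquad \chi(w;u,v)=\tfrac12\big(Rw,\nabla(Ru\,Yv-Rv\,Yu)\big). \tag{3.9}$$
For vector-valued $u$ and $v$, these forms are summed over the components.

Let $k_i^0$ be the whole-space version of $k_i$, obtained by replacing $\Omega$, $R$, $\mathcal I$, and $Z$ by $\mathbb R^d$, $R^0$, $I_i$, and the whole lattice. Define
$$F_i(w,u,v)=\langle N(w)u,v\rangle-k_i^0(w;u,v)+k_i^0(w;v,u).$$

**Proposition 3.2.** $F_i$ is skew-symmetric in $(u,v)$. For each component of $w$, it satisfies the hypotheses of Lemma 2.3(b).

*Proof.* Skew-symmetry is immediate. The whole-space version of (3.8) and Proposition 2.2(b) give $F_i(w,1,v)=0$. Hence also $F_i(w,u,1)=0$.

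Let $w$ and $u$ be polynomials with $\deg w+\deg u\le2q$, and let $v$ have finite support. Integration by parts and Lemma 3.1(c) show that the $c$-term equals
$$\langle w\cdot\nabla u+\tfrac12u\operatorname{div}w,\,v\rangle=\langle N(w)u,v\rangle .$$
The $\chi$-term equals $-\frac12\int\operatorname{div}w\,(u\,Yv-R^0v\,Yu)$. If $\operatorname{div}w\ne0$, then $\deg u<2q$, so $Yu=0$. Moreover, $u\operatorname{div}w\in\mathcal P_{2q-1}$ is orthogonal to $Yv$, because $I_i$ is symmetric and exact on $\mathcal P_{2q-1}$. Thus the $\chi$-term vanishes. The $E_j$-terms vanish after all $2q+1$ differences are moved onto the polynomials. ∎

Fix a representation of $F_i$ as in Lemma 2.3(b), and put $\tilde k_i=k_i+\frac12F_i^Z$. The convective form is
$$(N_h(w)u,v)_H=c_h(w;u,v):=\sum_i\big[\tilde k_i(w;u_i,v_i)-\tilde k_i(w;v_i,u_i)\big].$$

The discretization of (3.1) seeks a solenoidal $u_h(t)$ and $p_h(t)\in Q_h$, with $(p_h,1)_H=0$, such that for all grid velocities $v$,
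$$(u_h',v)_H+c_h(u_h;u_h,v)+\nu a_h(u_h,v)-b_h(v,p_h)=(f,v)_H. \tag{3.10}$$
The initial value is $u_h(0)=\Pi_hu(0)$, where $\Pi_h$ is the $H$-orthogonal projection onto the solenoidal fields.

## 4 Theoretical Results

We first establish conservation and stability. We then estimate the primal and adjoint residuals and use them to bound the solution and functional errors.

### 4.1 Conservation

**Theorem 4.1.** The scheme (3.10) has the following properties.

(a) *Closure.* Beyond a depth independent of $h$, it coincides with (2.3). All stencils have radius $O(h)$. The gradient, convective, and viscous operators have norms $O(h^{-1})$, $O(h^{-1}\|w\|_\infty)$, and $O(h^{-2})$, uniformly in the position of the grid.

(b) *Mass.* $b_h(v,1)=0$ for all $v$. Thus the discrete continuity equations sum to zero identically, with no flux through the wall.

(c) *Momentum.* For solenoidal $w$, the matrix $\mathsf C=HN_h(w)$ is skew-symmetric and has zero row sums. Hence the convective term is a sum of antisymmetric two-point fluxes,
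$$(\mathsf Cu)_x=\sum_y\mathsf C_{xy}(u_x+u_y).$$
The total momentum changes only through $f$ and integrals over $\partial\Omega$.

(d) *Energy.* $\frac12\frac d{dt}\|u_h\|_H^2+\nu a_h(u_h,u_h)=(f,u_h)_H$.

*Proof.* For a test function supported at sufficient depth, $s_h$ vanishes, (3.7) applies, $k_i=k_i^0$, and $F_i^Z=F_i$. The definition of $F_i$ then gives $c_h(w;u,v)=\sum_i\langle N(w)u_i,v_i\rangle$. A pressure unit vector at sufficient depth belongs to $Q_h$, so the continuity equation there is also the standard one. The operator bounds follow from Lemma 3.1(a). This proves (a).

Part (b) follows from (3.6). Part (d) follows by taking $v=u_h$.

Every term of $F_i^Z$ contains a difference of each of its last two arguments. Therefore (3.8) gives $c_h(w;\mathbf e_i,v)=\frac12b_h(w,\mathcal Iv_i)$, which vanishes for solenoidal $w$. This proves the claim about $\mathsf C$.

Finally, $d_j(1,\sigma)=-\int_{\partial\Omega}R\sigma\,\mathbf n_j$. Taking $v=\mathbf e_i$ in (3.10), and writing $\sigma_{ij}=D_j^hu_{h,i}-J(1_{S'}W_ju_{h,i})$, we obtain
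$$\frac d{dt}(u_{h,i},1)_H=(f_i,1)_H+\int_{\partial\Omega}\Big(-Rp_h\,\mathbf n_i+\nu\sum_jR\sigma_{ij}\,\mathbf n_j-\frac\nu hRu_{h,i}\Big).$$
This completes the proof of (c). ∎

### 4.2 Stability Analysis

**Theorem 4.2.** We have $\|v\|_V^2\lesssim a_h(v,v)\lesssim\|v\|_V^2$. Moreover, $K$ can be chosen independently of $h$ and of the grid position so that every $r\in Q_h$ with $(r,1)_H=0$ satisfies
$$\|r\|\lesssim\sup_{v\neq0}\frac{b_h(v,r)}{\|v\|_V},\qquad \|r\|_{1,h}\lesssim\|G_hr\|. \tag{4.1}$$

*Proof.* **Coercivity.** The upper bound follows from (2.2) and (3.2). For the lower bound, let $\hat v=v-1_Sv$. Proposition 2.2(c) and (3.7) give
$$\|\delta_j\hat v\|\le\|D_j\hat v\|\lesssim\|D_j^h\hat v\|\lesssim\|D_j^hv\|+h^{-1}\|1_Sv\| .$$
It remains to bound $1_Sv$. By the locality of $J$ and (L4),
$$\|1_Sv\|\lesssim\|1_S(v-JRv)\|+h^{1/2}\|Rv\|_\partial+h\|\nabla Rv\|_{L^2(S')}.$$
Since $\partial_jRv=W_jv+RD_j^hv$, the right side is at most $Ch\,a_h(v,v)^{1/2}$.

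**Control of pressure differences.** In this step, all constants are independent of $K$. For points of $\Lambda_0\cap\Omega$, set
$$|r|_*^2=h^{d-2}\sum_{|x-x'|\le2\kappa_0h}|r(x)-r(x')|^2 .$$
Since $R$ and $J$ reproduce constants,
$$\|\nabla Rr\|_0+h^{-1}\|r-JRr\|\lesssim|r|_*. \tag{4.2}$$
Let $r_j$ be the two-point staggered difference of $r$ on $\Lambda_j$, set to zero unless both points lie in $\Omega$. Then $\|r_j\|\lesssim|r|_*$. At depth at least $\kappa_1$, we have $A_jr_j=(G_hr)_j$.

Let $r\in Q_h$. The rows of $\mathcal E$ sum to one. Hence each difference in $|r|_*$ is a combination of differences $r(y)-r(y')$, with absolute coefficient sum at most $CK^{4qd}$. Here $y$ and $y'$ have depth at least $K$ and lie within $CKh$ of $x$.

By (L2), if $K$ is large, $y$ and $y'$ are joined by a lattice path with at most $CK$ edges, all at depth at least $c_1K$. Each edge lies within $CKh$ of at most $CK^d$ points $x$. Consequently, for an exponent $a$ depending only on $q$ and $d$,
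$$|r|_*\le CK^a\sum_j\|1_{\{\varrho\ge c_1Kh\}}r_j\| .$$

Proposition 2.2(c) gives $\|1-A_j\|<0.6$ in the operator norm. With $n=\lfloor c_1K/(2q)\rfloor$, write
$$r_j=\sum_{l<n}(1-A_j)^lA_jr_j+(1-A_j)^nr_j .$$
At depth at least $c_1K$, the sum uses $A_jr_j$ only at depth at least $c_1K/2$. For large $K$, this exceeds $\kappa_1$. Therefore
$$|r|_*\le CK^a\big(\|G_hr\|+0.6^{\,n}|r|_*\big).$$
We now fix $K$ so large that $CK^a0.6^{\,n}\le1/2$. Then
$$|r|_*\lesssim\|G_hr\|. \tag{4.3}$$

**The inf-sup condition.** Let $\beta$ denote the supremum in (4.1). Taking $v=-G_hr$ and using (2.1) and (4.3) gives $h|r|_*\lesssim\beta$.

Since $\int_\Omega Rr=(r,1)_H=0$, there is $z\in H_0^1(\Omega)^d$ with $\operatorname{div}z=Rr$ and $\|z\|_1\lesssim\|Rr\|_0$. We have
$$b_h(Jz,r)=\|Rr\|_0^2-(RJz-z,\nabla Rr)+\sum_jE_j^Z(Jz_j,r).$$
By (3.3) and (4.2), the second term is $O(h)\|z\|_1|r|_*$. By (3.4), the last is bounded by
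$$Ch^{2q}\cdot h^{-q}\|z\|_1\cdot h^{1-q}|r|_*=Ch\|z\|_1|r|_* .$$
Since $\|Jz\|_V\lesssim\|z\|_1$, it follows that $\|Rr\|_0\lesssim\beta+h|r|_*$. Now (4.2) gives $\|r\|\lesssim\beta$.

Finally, $\beta\lesssim\|G_hr\|$ by (2.1). Together with (4.3), this proves the second inequality in (4.1). ∎

On the solenoidal subspace, (3.10) is an ordinary differential equation. The energy identity gives a unique solution on $[0,T]$, and (4.1) determines the pressure uniquely.

### 4.3 Primal and Adjoint Consistency

**Assumption 4.3.** The solution of (3.1) satisfies $u,p\in C^1([0,T];C^{2q+2}(\overline\Omega))$.

From now on, constants may depend on $T$ and on these norms of $u$ and $p$. We write
$$\omega_s=h^{2q}+h^{q+s-1/2},$$
so that $\omega_s\simeq h^{q+s-1/2}$ for integers $0\le s\le q$, and $\omega_{q+1}\simeq h^{2q}$.

The Bramble–Hilbert argument used for (3.3) and (3.4) also gives, for $1\le m\le2q$,
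$$\|\mathcal EJz-Jz\|+h\|YJz\|_1\lesssim h^m\|z\|_m. \tag{4.4}$$
It further shows that the first bound in (3.4) holds with $Jz$ replaced by $\mathcal EJz$ or $\mathcal IJz$. Thus $[v]_s:=\|v\|_{s,h}+\sum_i\|\mathcal Iv_i\|_{s,h}$ satisfies
$$[v]_0\lesssim\|v\|,\qquad [v]_1\lesssim\|v\|_V,\qquad [Jz]_s\lesssim\|z\|_s\quad(s\le q+1), \tag{4.5}$$
where the middle bound follows from (2.2).

**Lemma 4.4.** For $z\in H^m\cap H_0^1$ and $1\le m\le q+1$,
$$\|D_j^hJz-J\partial_jz\|+s_h(Jz,Jz)^{1/2}\lesssim h^{m-1}\|z\|_m. \tag{4.6}$$
For $\sigma\in H^m$ and $1\le m\le q$,
$$|d_j(v,J\sigma)+(Rv,\partial_j\sigma)|\lesssim h^m\|\sigma\|_m\|v\|_V. \tag{4.7}$$

*Proof.* For any grid function $r$,
$$(D_j^hJz-J\partial_jz,r)_H=-(RJz-z,\partial_jRr)+E_j^Z(Jz,r).$$
By (3.3) and (3.4), both terms are $O(h^{m-1})\|z\|_m\|r\|$. The bound for $s_h$ follows from this estimate and (3.3). Indeed, $z=0$ on $\partial\Omega$, we have $Jz-JRJz=J(z-RJz)$, and
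$$W_jJz=\partial_j(RJz-z)+(\partial_jz-RJ\partial_jz)+R(J\partial_jz-D_j^hJz).$$

The expression in (4.7) equals
$$(\partial_jRv,RJ\sigma-\sigma)-\int_{\partial\Omega}Rv\,(RJ\sigma-\sigma)\mathbf n_j+E_j^Z(v,J\sigma).$$
The first two terms are bounded by (3.2) and (3.3). The last is at most $Ch^{2q}\cdot h^{-q}\|v\|_V\cdot h^{m-q}\|\sigma\|_m$. ∎

Substituting $(u,\mathcal Ep)$ into (3.10) leaves the residual $\rho=\rho_0+\nu\rho_1$, where
$$\rho_0(v)=c_h(u;u,v)-(u\cdot\nabla u,v)_H-b_h(v,\mathcal Ep)-(\nabla p,v)_H,\qquad \rho_1(v)=a_h(u,v)+(\Delta u,v)_H .$$

**Lemma 4.5 (Primal consistency).** For $0\le s\le q+1$,
$$|\rho_0(v)|\lesssim\omega_s[v]_s,\qquad |b_h(u,r)|\lesssim\omega_{s+1}\|r\|_{s,h}. \tag{4.8}$$
If $\nu>0$, then for $1\le s\le q+1$ and $z\in H^s\cap H_0^1$,
$$|\rho_1(v)|\lesssim\omega_1\|v\|_V,\qquad |\rho_1(Jz)|\lesssim\omega_s\|z\|_s. \tag{4.9}$$
The time derivatives of these functionals satisfy the same bounds.

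*Proof.* Consider a remainder term restricted to $Z$. Suppose that one argument $v$ carries $m$ differences and all other arguments are smooth. We claim that the term is bounded by
$$C\big(h^{2q}+h^{2q-m+s+1/2}\big)\|v\|_{s,h}. \tag{4.10}$$
This is immediate if $m\le s$. Otherwise, move $m-s$ differences onto the product of $1_Z$ and the smooth factors. The result is $O(1)$ outside a strip $S_{Ch}$ and $O(h^{s-m})$ inside it. Its norm is $O(1+h^{s-m+1/2})$ by (L3), which proves (4.10).

For smooth $\sigma$, use (3.5) in (3.6) and apply (4.10) with $m=q+1$. This gives
$$|d_j(v,\sigma)+(v,\partial_j\sigma)_H|\lesssim\omega_s\|v\|_{s,h}. \tag{4.11}$$
Since $\mathcal Ep-p=O(h^{2q+1})$, this bounds the pressure part of $\rho_0$.

The field $u$ is divergence-free and tangent to $\partial\Omega$. Hence
$$(u,\nabla\varphi)=0\qquad\text{for every Lipschitz }\varphi. \tag{4.12}$$
It follows that $b_h(u,r)=-(Ru-u,\nabla Rr)+\sum_jE_j^Z(u_j,r)$. Now (3.5) and (4.10), with $m=q$, prove the second bound in (4.8).

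For the convective part, (3.5) and (4.12) give
$$c(Ru;Ru,Rv)=(u\cdot\nabla u,v)_H+O(h^{2q})\|v\| .$$
In $\chi(u;u,v)$, (4.12) allows the first factor $Ru$ to be replaced by $Ru-u$. This term is therefore also $O(h^{2q})\|v\|$.

The remainder terms are covered by (4.10) with $m\le q+1$, applied to $v$ or $\mathcal Iv_i$, except for those containing $\mathcal Iu_i$. In these, $v$ carries no differences. The differences of $\mathcal Iu_i$ of order $q$ are bounded because $\mathcal Iu_i-u_i=O(h^{2q})$. This proves (4.8).

Now let $u=0$ on $\partial\Omega$, and put $\tau_{ij}=D_j^hu_i-\partial_ju_i$. Integration by parts in (3.6), followed by (3.5) and (4.10), gives
$$|(\tau_{ij},r)_H|\lesssim\omega_{s+1}\|r\|_{s,h}.$$
In particular, $\|\tau_{ij}\|\lesssim\omega_1$. Together with (3.5), this implies $s_h(u,u)^{1/2}\lesssim\omega_1$. We have
$$\rho_1(v)=\sum_{i,j}\big[d_j(v_i,\partial_ju_i)+(v_i,\partial_j^2u_i)_H+(\tau_{ij},D_j^hv_i)_H\big]+s_h(u,v).$$
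The first bound in (4.9) follows from (4.11) and the upper bound for $a_h$.

For $v=Jz$, (3.4), (4.6), and inverse inequalities give $\|D_j^hJz\|_{s-1,h}\lesssim\|z\|_s$. Also, $|s_h(u,Jz)|\lesssim\omega_1h^{s-1}\|z\|_s$. These estimates and (4.11) prove the second bound in (4.9).

Time differentiation produces the same expressions with one argument replaced by $u_t$ or $p_t$. Since $u_t$ satisfies the same divergence and wall conditions as $u$, the proof applies to them as well. ∎

For $\nu>0$, the adjoint problem with source $g$ is
$$-z_t-u\cdot\nabla z+(\nabla u)^Tz-\nu\Delta z+\nabla\pi=g,\qquad \operatorname{div}z=0,\qquad z|_{\partial\Omega}=0,\qquad z(T)=0, \tag{4.13}$$
where $((\nabla u)^Tz)_j=\sum_iz_i\partial_ju_i$. Put $\tilde\pi=\pi+\frac12u\cdot z$, $z_h=Jz$, and $\pi_h=\mathcal EJ\tilde\pi$. The residual in the transposed linearization of (3.10) is
$$\rho^*(v)=(g,Rv)+(z_h',v)_H-c_h(u;v,z_h)-c_h(v;u,z_h)-\nu a_h(v,z_h)+b_h(v,\pi_h).$$

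**Lemma 4.6 (Adjoint consistency).** For $2\le s\le q+1$,
$$|\rho^*(v)|\lesssim h^{s-1}\big(\|z\|_s+\|\pi\|_{s-1}\big)\|v\|_V .$$

*Proof.* Test (4.13) with $Rv$ and use $(z_h',v)_H=(z_t,Rv)$. We obtain
$$\begin{aligned}\rho^*(v)={}&\big[(\nabla\tilde\pi,Rv)+b_h(v,\pi_h)\big]-\nu\big[(\Delta z,Rv)+a_h(v,z_h)\big]\\&+\big[c(u;Rv,z)-c_h(u;v,z_h)\big]+\big[c(Rv;u,z)-c_h(v;u,z_h)\big].\end{aligned}$$
The first bracket is bounded by (4.7) and (4.4), since $|b_h(v,r)|\lesssim\|v\|_V\|r\|$. In the second, use (4.6) to bound $s_h$ and to replace $D_j^hJz_i$ by $J\partial_jz_i$. Then apply (4.7) with $\sigma=\partial_jz_i$.

In the last two brackets, the $c$-terms differ only by the replacements $u\mapsto Ru$ and $z\mapsto RJz$. By (3.2), (3.3), and (3.5), the differences are $O(h^{s-1})\|z\|_s\|v\|_V$. By (4.12), $\chi(u;v,z_h)=O(h^{2q})\|v\|\|z\|_0$. By (4.4) and $\|Yu\|_{W^{1,\infty}}\lesssim h^{2q-1}$, we have $|\chi(v;u,z_h)|\lesssim h^{s-1}\|z\|_s\|v\|$.

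Each remainder term places $m$ differences on $v$ or $\mathcal Iv$ and $m'$ differences on $z_h$ or $\mathcal Iz_h$. Here $m,m'\le q+1$ and $m+m'\le2q+1$. Its size is at most
$$Ch^{2q-(m-1)_+-(m'-s)_+}\|v\|_V\|z\|_s .$$
If $m'\le s$, the exponent is at least $q\ge s-1$. If $m'>s$, it is at least $s$, because $(m-1)_++m'\le2q$. ∎

### 4.4 Solution Convergence

**Theorem 4.7.** Let Assumption 4.3 hold, and let $e=u_h-u$.

(a) For $0\le\nu\le1$,
$$\max_t\|e\|^2+\nu\int_0^T\|e\|_V^2\,dt\lesssim\frac{h^{2q+1}}{\nu+h^2}.$$
The constant depends on $\nu$ only through the norms in Assumption 4.3.

(b) For fixed $\nu>0$,
$$\max_t\|e\|_V^2+\int_0^T\|p_h-p\|^2\,dt\lesssim h^{2q+1}.$$

*Proof.* Let $u_*=\Pi_hu$ and $\zeta=u_*-u$. Then $\zeta=-G_h\lambda$ for some $\lambda\in Q_h$ with zero mean. By (4.8) and (4.1),
$$\|G_h\lambda\|_H^2=-b_h(u,\lambda)\lesssim\omega_2\|\lambda\|_{1,h}\lesssim\omega_2\|G_h\lambda\| .$$
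The same argument applies to $\zeta'$. With (2.1), it follows that
$$\|\zeta\|+\|\zeta'\|+\|\lambda\|\lesssim h^{q+3/2},\qquad \|\zeta\|_V+\|\zeta'\|_V\lesssim h^{q+1/2},\qquad \|\zeta\|_\infty\lesssim h^2. \tag{4.14}$$

Put $\theta=u_h-u_*$, which is solenoidal and vanishes at $t=0$. Let $\varepsilon$ be $p_h-\mathcal Ep$ minus its discrete mean. Then
$$(\theta',v)_H+\nu a_h(\theta,v)+\big(N_h(\theta)u_*+N_h(u_h)\theta,v\big)_H-b_h(v,\varepsilon)=-\Phi(v)-(\eta,v)_H, \tag{4.15}$$
where
$$\Phi=\rho+\nu a_h(\zeta,\cdot),\qquad \eta=\zeta'+N_h(u_*)u_*-N_h(u)u .$$
By (4.14) and Theorem 4.1(a), $\|\eta\|\lesssim h^{q+1/2}$.

The rows of $N_h(\theta)$ sum to zero by Theorem 4.1(c), and $u_*$ varies by $O(h)$ across each stencil. Hence
$$\|N_h(\theta)u_*\|\lesssim\|\theta\|. \tag{4.16}$$
Take $v=\theta$ in (4.15). The pressure term and the term $N_h(u_h)\theta$ drop out, leaving
$$\tfrac12\tfrac d{dt}\|\theta\|_H^2+\nu a_h(\theta,\theta)\le C\|\theta\|^2+Ch^{q+1/2}\big(\|\theta\|+\nu\|\theta\|_V\big)+|\rho_0(\theta)| .$$
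If $\nu\ge h^2$, use $|\rho_0(\theta)|\lesssim h^{q+1/2}\|\theta\|_V$. Otherwise, use $|\rho_0(\theta)|\lesssim h^{q-1/2}\|\theta\|$. Coercivity, Young's inequality, Gronwall's lemma, and (4.14) prove (a).

Now fix $\nu>0$. Part (a) and (2.1) give $\|u_h\|_\infty\lesssim1$. Thus $hN_h(u_h)$ is local with zero row sums, and (2.2) gives $\|N_h(u_h)\theta\|\lesssim\|\theta\|_V$. By Lemma 4.5 and (4.14),
$$|\Phi(v)|+|\Phi'(v)|\lesssim h^{q+1/2}\|v\|_V .$$
Take $v=\theta'$ in (4.15), and integrate $\Phi(\theta')$ by parts in time. Using (4.16), Young's inequality, and (a), we find
$$\int_0^t\|\theta'\|^2+\|\theta(t)\|_V^2\lesssim h^{2q+1}+\int_0^t\|\theta\|_V^2\lesssim h^{2q+1}.$$
The inf-sup condition and (4.15) then give $\|\varepsilon\|\lesssim\|\theta'\|+\|\theta\|_V+h^{q+1/2}$. Both $\mathcal Ep-p$ and $(p,1)_H=\int_\Omega Rp$ are $O(h^{2q+1})$, so (b) follows. ∎

### 4.5 Functional Superconvergence

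Fix $\nu>0$. For $g\in L^2(0,T;L^2(\Omega)^d)$, consider the functional and its approximation
$$\mathcal J=\int_0^T(g,u)\,dt,\qquad \mathcal J_h=\int_0^T(Jg,u_h)_H\,dt .$$
If $g$ is smooth, replacing $Jg$ by nodal values changes $\mathcal J_h$ by $O(h^{2q})$.

**Theorem 4.8.** Let Assumption 4.3 hold, and let $2\le s\le q+1$. Suppose that the solution of (4.13) satisfies $z_t\in L^2(0,T;L^2)$ and
$$\mathcal M_s:=\|z\|_{L^2(0,T;H^s)}+\|\pi\|_{L^2(0,T;H^{s-1})}+\|z(0)\|_{s-1}+\|g\|_{L^2(0,T;L^2)}<\infty .$$
Then
$$|\mathcal J_h-\mathcal J|\lesssim\big(h^{2q}+h^{q+s-1/2}\big)\mathcal M_s .$$
In particular, the functional converges at order $2q$ if $s=q+1$.

*Proof.* By (3.5), $\mathcal J_h-\mathcal J=\int_0^T(g,Re)\,dt+O(h^{2q+1})\mathcal M_s$. The error satisfies
$$(e',v)_H+c_h(u;e,v)+c_h(e;u,v)+c_h(e;e,v)+\nu a_h(e,v)-b_h(v,\varepsilon)=-\rho(v).$$
Take $v=z_h$ and substitute into the definition of $\rho^*(e)$. Since $b_h(e,\pi_h)=-b_h(u,\pi_h)$ and $z_h(T)=0$, integration in time gives
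$$\int_0^T(g,Re)\,dt=(e(0),z_h(0))_H+\int_0^T\big[\rho^*(e)-\rho(z_h)+b_h(u,\pi_h)+b_h(z_h,\varepsilon)-c_h(e;e,z_h)\big]dt .$$
We show that each term contributes at most $C\omega_s\mathcal M_s$.

Lemma 4.6 and Theorem 4.7(b) bound the contribution of $\rho^*(e)$ by $Ch^{s-1}h^{q+1/2}\mathcal M_s$. Lemma 4.5 and (4.5) bound $\rho(z_h)$. They also bound $b_h(u,\pi_h)$, because $\|\pi_h\|_{s-1,h}\lesssim\|\tilde\pi\|_{s-1}$.

Since $\operatorname{div}z=0$, (4.6) gives $|b_h(z_h,\varepsilon)|\lesssim h^{s-1}\|z\|_s\|\varepsilon\|$, and Theorem 4.7(b) applies again. The nonlinear term satisfies
$$|c_h(e;e,z_h)|\lesssim h^{-1}\|e\|^2\|z\|_{L^\infty}\lesssim h^{2q}\|z\|_2 .$$

Finally, $e(0)=-G_h\lambda(0)$, and $z(0)\in H_0^1$ is divergence-free. Thus (4.6) and (4.14) give
$$|(e(0),z_h(0))_H|=|b_h(z_h(0),\lambda(0))|\lesssim h^{s-2}h^{q+3/2}\|z(0)\|_{s-1}.$$
This proves the estimate. ∎

We call $\Omega$ *$H^2$-regular* if the stationary Stokes problem with no-slip data and source $g\in L^2$ satisfies $\|z\|_2+\|\pi\|_1\lesssim\|g\|_0$. This holds for $C^2$ domains [27], convex polygons [28], and convex polyhedra [29].

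**Corollary 4.9.** If $\Omega$ is $H^2$-regular, $\nu>0$ is fixed, and Assumption 4.3 holds, then
$$\Big(\int_0^T\|u_h-u\|^2\,dt\Big)^{1/2}\lesssim h^{q+3/2}.$$

*Proof.* Testing (4.13) with $z$ and $z_t$ bounds $z$ in $L^\infty(0,T;H^1)$ and $z_t$ in $L^2(0,T;L^2)$ by $C\|g\|_{L^2(0,T;L^2)}$. Stationary regularity then gives $\mathcal M_2\lesssim\|g\|_{L^2(0,T;L^2)}$.

Choose $g=Re$. The proof of Theorem 4.8 yields $\|Re\|_{L^2(0,T;L^2)}\lesssim h^{q+3/2}$. By (3.2), $\|e\|\lesssim\|Re\|_0+h\|e\|_V$. Theorem 4.7(b) completes the proof. ∎

## 5 Conclusion

The fully conservative staggered scheme of every order $2q\ge4$ has a diagonal-norm closure of bounded width on every bounded Lipschitz domain in two or three dimensions. The closure conserves mass, momentum, and kinetic energy and is uniformly inf-sup stable. On a uniform grid in a smooth domain, convex polygon, or convex polyhedron, the fourth-order scheme attains order $7/2$ for smooth velocities. It attains order four for functionals with a regular adjoint. Increasing $q$ gives any prescribed order.

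The full interior order $2q$ is proved only for functionals. We do not claim it for the solution, and we do not prove that the other rates are sharp. The error estimates assume a smooth solution, which corners may preclude, whereas conservation and stability need no such assumption. The analysis is semi-discrete, treats homogeneous wall conditions, and assumes exact integration over the cut geometry when the coefficients are assembled. The closure width supplied by the proofs is large, and no computations are reported. Finding narrow closures with the same properties is the natural next step toward an implementation.

## References

1. F. H. Harlow, J. E. Welch, Numerical calculation of time-dependent viscous incompressible flow of fluid with free surface, *Phys. Fluids* 8 (1965), 2182–2189.
2. Y. Morinishi, T. S. Lund, O. V. Vasilyev, P. Moin, Fully conservative higher order finite difference schemes for incompressible flow, *J. Comput. Phys.* 143 (1998), 90–124.
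3. R. W. C. P. Verstappen, A. E. P. Veldman, Symmetry-preserving discretization of turbulent flow, *J. Comput. Phys.* 187 (2003), 343–368.
4. O. Desjardins, G. Blanquart, G. Balarac, H. Pitsch, High order conservative finite difference scheme for variable density low Mach number turbulent flows, *J. Comput. Phys.* 227 (2008), 7125–7159.
5. B. van 't Hof, M. J. Vuik, Symmetry-preserving finite-difference discretizations of arbitrary order on structured curvilinear staggered grids, arXiv:1901.02264.
6. B. Sanderse, R. W. C. P. Verstappen, B. Koren, Boundary treatment for fourth-order staggered mesh discretizations of the incompressible Navier–Stokes equations, *J. Comput. Phys.* 257 (2014), 1472–1505.
7. M. Dröge, R. Verstappen, A new symmetry-preserving Cartesian-grid method for computing flow past arbitrarily shaped objects, *Int. J. Numer. Methods Fluids* 47 (2005), 979–985.
8. Y. Cheny, O. Botella, The LS-STAG method, *J. Comput. Phys.* 229 (2010), 1043–1076.
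9. A. Quirós Rodríguez, T. Fullana, V. Le Chenadec, T. Sayadi, A conservative Cartesian cut cell method for the solution of the incompressible Navier–Stokes equations on staggered meshes, arXiv:2211.10698.
10. M. H. Carpenter, D. Gottlieb, S. Abarbanel, Time-stable boundary conditions for finite-difference schemes solving hyperbolic systems, *J. Comput. Phys.* 111 (1994), 220–236.
11. O. O'Reilly, T. Lundquist, E. M. Dunham, J. Nordström, Energy stable and high-order-accurate finite difference methods on staggered grids, *J. Comput. Phys.* 346 (2017), 572–589.
12. J. Nordström, C. La Cognata, Energy stable boundary conditions for the nonlinear incompressible Navier–Stokes equations, *Math. Comp.* 88 (2019), 665–690.
13. J. Hicken, G. Yan, S. Kaur, Constructing stable, high-order finite-difference operators on point clouds over complex geometries, arXiv:2409.00809.
14. C. Dailey, Upwind embedded boundary SBP operators: New high order numerical schemes for excision boundaries on Cartesian grids, arXiv:2607.14403.
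15. D. Shin, J. C. Strikwerda, Inf-sup conditions for finite-difference approximations of the Stokes equations, *J. Austral. Math. Soc. Ser. B* 39 (1997), 121–134.
16. T. Gallouët, R. Herbin, J.-C. Latché, K. Mallem, Convergence of the MAC scheme for the incompressible Navier–Stokes equations, arXiv:1701.04553.
17. J. A. Evans, T. J. R. Hughes, Isogeometric divergence-conforming B-splines for the unsteady Navier–Stokes equations, *J. Comput. Phys.* 241 (2013), 141–167.
18. S. Badia, A. F. Martín, F. Verdugo, Mixed aggregated finite element methods for the unfitted discretization of the Stokes problem, *SIAM J. Sci. Comput.* 40 (2018), B1541–B1576.
19. E. Burman, A. Hansbo, P. Hansbo, M. G. Larson, Inf-sup stability of extended cut Taylor–Hood elements, arXiv:2612.18939.
20. J. M. Melenk, I. Babuška, The partition of unity finite element method: Basic theory and applications, *Comput. Methods Appl. Mech. Engrg.* 139 (1996), 289–314.
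21. D. Huybrechs, Stable high-order quadrature rules with equidistant points, *J. Comput. Appl. Math.* 231 (2009), 933–947.
22. B. Cockburn, C.-W. Shu, The local discontinuous Galerkin method for time-dependent convection-diffusion systems, *SIAM J. Numer. Anal.* 35 (1998), 2440–2463.
23. R. Verfürth, Error estimates for a mixed finite element approximation of the Stokes equations, *RAIRO Anal. Numér.* 18 (1984), 175–182.
24. J. E. Hicken, D. W. Zingg, Superconvergent functional estimates from summation-by-parts finite-difference discretizations, *SIAM J. Sci. Comput.* 33 (2011), 893–922.
25. Z. A. Worku, D. W. Zingg, Stability and functional superconvergence of narrow-stencil second-derivative generalized summation-by-parts discretizations, arXiv:2102.04868.
26. E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
27. G. P. Galdi, *An Introduction to the Mathematical Theory of the Navier–Stokes Equations*, 2nd ed., Springer, 2011.
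28. R. B. Kellogg, J. E. Osborn, A regularity result for the Stokes problem in a convex polygon, *J. Funct. Anal.* 21 (1976), 397–431.
29. M. Dauge, Stationary Stokes and Navier–Stokes systems on two- or three-dimensional domains with corners, Part I, *SIAM J. Math. Anal.* 20 (1989), 74–97.
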